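\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tom}{\tilde\omega}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}: {\sl #2}\medskip}
\newcommand{\pf}[1]{\noindent\textsl{#1}: }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}

\begin{document}

\title{Superconducting long-range order below the\\ Eliashberg critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
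\maketitle

\begin{abstract}
\noindent
Kiessling, Altshuler and Yuzbashyan characterized the critical surface $\lambda=\Lambda(P,T)$ of Eliashberg theory by a variational principle. We prove that this surface governs the onset of superconductivity in a class of quantum systems with short-range interactions. For any coupling strength $\lambda$ and normalized phonon spectrum $P$ we give electron-phonon Hamiltonians on $\ZZ^d$, $d\geq3$, with $N$ orbitals per cell and nearest-neighbor coupling, whose Eliashberg functions converge to the prescribed one. If $\lambda>\Lambda(P,T)$, their Gibbs states have off-diagonal long-range order for every sufficiently large finite $N$, uniformly in the volume. If $\lambda<\Lambda(P,T)$, the condensate density per orbital tends to zero as $N\to\infty$. There is no restriction on $\lambda$, and the interaction may be arbitrarily retarded. It follows that no bound $T_c\leq A\,\Omega_{\max}$ in terms of the highest phonon frequency holds for all finite-range electron-phonon Hamiltonians.
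\end{abstract}

\section{Introduction}

Eliashberg theory \cite{Migdal,Eliashberg} computes a critical temperature from an electron-phonon coupling strength $\lambda$ and a probability measure $P$ on the phonon frequencies. Its mathematical study was taken up by Kiessling, Altshuler and Yuzbashyan \cite{KAY1,KAY2,KAY3}. They showed that the normal state is linearly unstable precisely when $\lambda$ exceeds a number $\Lambda(P,T)$ given by a variational principle. Their main conjectures have since been settled in preprints of Kondratev \cite{Kondratev} and Rens \cite{Rens1,Rens2}; see \cite{Rens2} for further concurrent work. In particular, $\lambda>\Lambda(P,T)$ is equivalent to $T<T_c(\lambda,P)$ for a unique $T_c$. This temperature is bounded by the Allen--Dynes asymptote $0.1827...\sqrt{\lambda\langle\omega^2\rangle}$ \cite{AllenDynes}, and the Eliashberg functional has a continuous transition there.

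These are theorems about an approximation. As \cite{KAY2} points out, they leave open whether the theory describes any actual system. Two questions arise.

(i) Does an electron-phonon Hamiltonian of finite range become superconducting, in the sense of off-diagonal long-range order (ODLRO) \cite{Yang}, at the temperatures the theory predicts?

(ii) Can the unbounded growth $T_c\sim\sqrt\lambda$ be realized, or is $T_c$ always limited by a fixed multiple of the phonon frequency?

On (i), we know of no published proof of ODLRO in any finite-range model whose only attraction comes from phonons. A renormalization group program was outlined in \cite{FMRT}. Reflection positivity has given superconducting order for instantaneous interactions \cite{Koma,GKY}, and charge order in electron-phonon models \cite{Miyao}.

On (ii), limits of the form $T_c\leq A\,\Omega_{\max}$ have been proposed on physical grounds \cite{EKS,SAY}, and the range of validity of the theory is still debated \cite{CEAP,BashanBerg}. Hofmann, Chowdhury, Kivelson and Berg \cite{HCKB} argued, by non-rigorous large-$N$ methods, that such limits can be exceeded.

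In this paper we answer (i) affirmatively, for a class of Hamiltonians that covers the whole superconducting region $\lambda>\Lambda(P,T)$. This also answers (ii): the growth is realized. The Hamiltonians have $N$ orbitals per cell and of order $N^2$ oscillators per bond. Models with many more phonon modes than orbitals were studied in \cite{WKB}; see also \cite{Wegner,ES}. It is well known in physics that Eliashberg-type equations arise from large-$N$ models as saddle-point equations. The issue is the order of limits. We take the infinite-volume limit at \emph{fixed} $N$, and so we must control the phase fluctuations that the saddle point ignores.

The proof has three steps. First, the free energy is bounded on both sides, uniformly in the volume, by a one-cell variational problem. Second, we weaken the correlation between the phonon fields seen by up and down electrons. If the Eliashberg equations have a superconducting solution, this costs free energy of order $N$ per cell, and a convexity argument turns that cost into local pair correlations of order $N^2$. Third, an infrared bound shows that fluctuations at nonzero wave vector account for only $O(N^{3/2})$ of these correlations.

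Several tools are borrowed. Infrared bounds go back to \cite{FSS,DLS}. They were applied to composite fermion fields in \cite{SS}, and combined with mean-field free energies in \cite{BC}. Spin reflection positivity is due to Lieb \cite{Lieb,FL}. The Majorana form of bond-phonon models is familiar from the Monte Carlo literature \cite{GBHA}.

Section 2 defines the model and Section 3 states the results. The proofs occupy Sections 4 to 8.

\section{The model}

We put $\hbar=k_B=1$ and $\omega_n=(2n+1)\pi T$, $n\in\ZZ$. A sequence is called even or odd according to its behavior under $n\mapsto-n-1$.

\subsection{The Eliashberg critical surface}

Let $P$ be a probability measure on $(0,\overline\Omega]$ and let $\lambda>0$. Define
\begin{equation}\label{eq:lam}
\lambda(k):=\lambda\int\frac{\omega^2}{\omega^2+(2\pi Tk)^2}\,P(d\omega),\qquad k\in\ZZ .
\end{equation}
The second variation of the condensation energy at the normal state \cite{KAY2} is proportional to
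\begin{equation}\label{eq:Q}
\mathcal Q(\theta):=\sum_{n\geq0}\Big(2n+1+\sum_{|k|\leq n}\lambda(k)\Big)\theta_n^2-\sum_{n,m\geq0}\big[\lambda(n-m)+\lambda(n+m+1)\big]\theta_n\theta_m .
\end{equation}
The infimum of $\mathcal Q$ on $\sum(2n+1)\theta_n^2=1$ has the form $1-\lambda\,\mathfrak k(P,T)$, and $\Lambda(P,T):=1/\mathfrak k(P,T)$. The trial vector $\theta=(1,0,0,...)$ shows that $\lambda(1)>1$ implies $\lambda>\Lambda(P,T)$.

\subsection{The Hamiltonian}

Let $\TT=(\ZZ/L\ZZ)^d$ with $L\geq4$ even. Fix a finite set $\cE=-\cE\subset\RR\setminus\{0\}$ of energy levels, and write $\Av$ for the average over $\eps\in\cE$. Each cell $x\in\TT$ has $N$ orbitals with energies $\eps_1,...,\eps_N$. Here $N$ is a multiple of $|\cE|$, and each level occurs equally often.

A \emph{link} $b=\{xi,yj\}$ is a pair of orbitals in neighboring cells. Each link carries finitely many oscillators, labeled by $\alpha$, with frequencies $\Omega_\alpha>0$ and couplings $g_\alpha>0$. The Hamiltonian is
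\begin{align}\label{eq:H}
H&=\sum_{x,j,\sigma}\eps_j\,c^\dagger_{xj\sigma}c_{xj\sigma}+\sum_{b,\alpha}\Omega_\alpha a^\dagger_{b\alpha}a_{b\alpha}+\sum_bX_b\,(K_{b\uparrow}+K_{b\downarrow}),\\ \notag
X_b&:=\sum_\alpha\frac{g_\alpha}{\sqrt{2dN}}\,(a_{b\alpha}+a^\dagger_{b\alpha}),\qquad K_{b\sigma}:=c^\dagger_{xi\sigma}c_{yj\sigma}+c^\dagger_{yj\sigma}c_{xi\sigma}.
\end{align}
It is translation invariant, conserves charge and spin, and contains no electron-electron interaction. Let $Z=\Tr e^{-H/T}$, let $Z_0$ be its value when all $g_\alpha=0$, and let $\langle\cdot\rangle$ be the Gibbs state. The condensate density per orbital is
\begin{equation}\label{eq:mu}
\mu_{N,L}:=\frac{\langle O^\dagger O\rangle}{(N|\TT|)^2},\qquad O:=\sum_xO_x,\qquad O_x:=\sum_jc_{xj\uparrow}c_{xj\downarrow}.
\end{equation}
ODLRO means that $\liminf_{L\to\infty}\mu_{N,L}>0$.

The Eliashberg equations that belong to (\ref{eq:H}) are
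\begin{align}\label{eq:E}
&\Sigma_n=\sum_mv(n-m)\chi_m\tom_m,\qquad\phi_n=\sum_mv(n-m)\chi_m\phi_m,\\ \notag
&\tom_n:=\omega_n+\Sigma_n,\qquad\chi_n:=\Av\frac1{\tom_n^2+\phi_n^2+\eps^2},\qquad v(k):=T\sum_\alpha\frac{2g_\alpha^2\Omega_\alpha}{\Omega_\alpha^2+(2\pi Tk)^2}.
\end{align}
By a \emph{solution} we mean one with $\Sigma$ odd, $\Sigma_n\omega_n\geq0$, and $\phi\geq0$ even. Both sequences are then in $\ell^2$, because $\chi_n|\tom_n|$ and $\chi_n\phi_n$ are at most $1/|\omega_n|$. A solution is \emph{normal} if $\phi=0$. Otherwise all $\phi_n>0$, and we call it \emph{superconducting}. The stability operator of a solution is the compact operator on $\ell^2(\ZZ)$ with entries
\begin{equation}
\mathsf S_{nm}:=\sqrt{\chi_n}\,v(n-m)\sqrt{\chi_m}.
\end{equation}

\section{Main results}

Given $(\lambda,P)$, we choose the parameters of (\ref{eq:H}) as follows. For a positive integer $w$ let
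\begin{equation}\label{eq:band}
\cE=\big\{\pm(k-\tfrac12)\overline\Omega/w:\ k=1,...,w^2\big\},\qquad\nu:=\frac1{2w\overline\Omega},\qquad g_\alpha^2=\frac{\lambda p_\alpha\Omega_\alpha}{2\nu}.
\end{equation}
Here $P_w=\sum_\alpha p_\alpha\delta_{\Omega_\alpha}$ are finitely supported probability measures on $(0,\overline\Omega]$ that converge weakly to $P$ as $w\to\infty$. If $P$ is finitely supported, one may take $P_w=P$. The levels fill a band of half-width $w\overline\Omega$ with density of states $\nu$ per orbital and spin. The Eliashberg function $\nu\sum g_\alpha^2\delta_{\Omega_\alpha}$ has coupling strength $\lambda$ and normalized spectrum $P_w$. The parameters do not depend on $T$.

\stmt{Theorem 1}{Let $d\geq3$, and let $\lambda$, $P$ and $T>0$ be given with $\lambda\neq\Lambda(P,T)$. For every sufficiently large $w$, the Hamiltonian (\ref{eq:H}) with parameters (\ref{eq:band}) has the following property.

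(a) If $\lambda>\Lambda(P,T)$, there are $c>0$ and $N_0$ such that $\mu_{N,L}\geq c$ for all $N\geq N_0$ and all $L$. In particular, there is ODLRO for each $N\geq N_0$.

(b) If $\lambda<\Lambda(P,T)$, then $\sup_L\mu_{N,L}\to0$ as $N\to\infty$.}

Now take $P=\delta_\Omega$, $T=A\Omega$ and $\lambda>1+(2\pi A)^2$. Then $\lambda(1)>1$, and part (a) applies.

\stmt{Corollary 1}{For every $A>0$ there is a translation-invariant nearest-neighbor electron-phonon Hamiltonian on $\ZZ^3$, all of whose oscillators have frequency $\Omega$, which has ODLRO at the temperature $T=A\Omega$. Its bandwidth can be taken arbitrarily large compared with $\Omega$ and $T$.}

Theorem 1 follows from a result for arbitrary $\cE$, $g_\alpha$ and $\Omega_\alpha$, which needs no wide-band limit.

\stmt{Theorem 2}{Let $d\geq3$ and $T>0$.

(a) If (\ref{eq:E}) has a superconducting solution, there are $c>0$ and $N_0$ such that $\mu_{N,L}\geq c$ for all $N\geq N_0$ and all $L$.

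(b) If (\ref{eq:E}) has a normal solution with $\|\mathsf S\|<1$, then $\sup_L\mu_{N,L}\to0$ as $N\to\infty$.

(c) In both cases the free energy converges to its Eliashberg value. That is, as $N\to\infty$, uniformly in $L$,
\[
\frac1{N|\TT|}\ln\frac Z{Z_0}\to\sum_n\Big[\Av\ln\frac{\tom_n^2+\phi_n^2+\eps^2}{\omega_n^2+\eps^2}-\chi_n\big(\tom_n\Sigma_n+\phi_n^2\big)\Big].
\]}

\noindent{\bf Remark 1}. Corollary 1 does not depend on a distinction between bare and renormalized phonons. Two Gaussian integrations by parts, as in Lemma 1 below, show that the imaginary-time propagator of each oscillator differs from the free one by $O(1/N)$.

\medskip\noindent{\bf Remark 2}. The two sides of the critical surface are not treated with equal precision. Part (a) gives ODLRO at finite $N$. Part (b) gives vanishing of the order parameter only as $N\to\infty$.

\section{Integrating out the phonons}

From now on $T=1$, which is a choice of units. Constants $C$ never depend on $N$ or $L$.

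\subsection{A two-parameter family}

Put $B_x:=O_x+O_x^\dagger$ and $B:=\sum_xB_x$. We embed (\ref{eq:H}) in a family with parameters $0<\rho\leq1$ and $|h|\leq1$. We add the pairing field $hB$. We also let $K_{b\sigma}$ couple to
\[
X_{b\sigma}:=\sqrt\rho\,X_b+\sqrt{1-\rho}\,X_b^\sigma,
\]
where $X_b^\uparrow$ and $X_b^\downarrow$ are built from two further copies of the oscillators. The original model is $(\rho,h)=(1,0)$. Let $\cZ(\rho,h)$ be the partition function divided by its value at $g_\alpha=0$, with the same $h$.

By the Feynman--Kac formula, the $X_{b\sigma}$ may be replaced in traces by centered Gaussian processes on $[0,1]$. These are independent for different links. The covariance of $X_{b\sigma}(\tau)$ and $X_{b\sigma'}(\tau')$ is $D(\tau-\tau')/2dN$ if $\sigma=\sigma'$, and $\rho$ times this otherwise. Here
\begin{equation}\label{eq:D}
D(\tau):=\sum_kv(k)e^{2\pi ik\tau}=\sum_\alpha g_\alpha^2\,\frac{\cosh\Omega_\alpha(\frac12-|\tau|)}{\sinh\frac12\Omega_\alpha},\qquad|\tau|\leq1 .
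\end{equation}
The function $D$ is bounded above and below by positive constants.

We also need the \emph{dimer}. This is the same model on two cells, with $g_\alpha/\sqrt N$ in place of $g_\alpha/\sqrt{2dN}$.

\subsection{Majorana variables}

Since $\cE=-\cE$, we can relabel the orbitals of the odd cells so that orbital $xj$ has energy $(-1)^x\eps_j$. Introduce self-adjoint operators $\gamma^a_{xj}$, $a=1,...,4$, which anticommute and square to one, by
\[
c_{xj\uparrow}=\tfrac12\iota_x(\gamma^1_{xj}+i\gamma^2_{xj}),\qquad c_{xj\downarrow}=\tfrac12\iota_x(\gamma^3_{xj}+i\gamma^4_{xj}),
\]
with $\iota_x=1$ on even cells and $\iota_x=i$ on odd cells. For $b=\{xi,yj\}$ with $x$ even,
\begin{equation}\label{eq:K}
K_{b\uparrow}=\tfrac i2\sum_{a=1,2}\gamma^a_{xi}\gamma^a_{yj},\qquad K_{b\downarrow}=\tfrac i2\sum_{a=3,4}\gamma^a_{xi}\gamma^a_{yj}.
\end{equation}
Let $J_1,J_2$ be the real antisymmetric $4\times4$ matrices whose nonzero entries above the diagonal are $(J_1)_{12}=(J_1)_{34}=1$ and $(J_2)_{14}=(J_2)_{23}=1$. They anticommute, and each squares to $-1$. The Hamiltonian of an isolated cell, including $hB_x$, is
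\begin{equation}\label{eq:cell}
(-1)^x\,\tfrac i4\sum_j\gamma_{xj}^{\sf T}(\eps_jJ_1+hJ_2)\gamma_{xj}.
\end{equation}

Write $\cT$ for fermionic time ordering, and $(A,A'):=\iint\langle\cT A(\tau)A'(\tau')\rangle\,d\tau d\tau'$ for the Duhamel product. Let $\mathcal O$ denote any product of electron operators of norm at most one, taken at various times. H\"older's inequality for traces gives $|\langle\cT\mathcal O\rangle|\leq1$.

\stmt{Lemma 1}{The following hold in every model of the family, and in the dimer.

(i) $|\langle\cT X_{b\sigma}(\tau)\mathcal O\rangle|\leq C/N$.

(ii) Between the times occurring in $\mathcal O$, $|\partial_\tau\langle\cT\gamma^a_{xj}(\tau)\mathcal O\rangle|\leq C$.

(iii) If $A=\sum_{x\in V}B_x$ for a set $V$ of cells, then $0\leq\langle A^2\rangle-(A,A)\leq CN|V|$.}

\pf{Proof} Gaussian integration by parts replaces $X_{b\sigma}(\tau)$ by the operators $-K_{b\sigma'}(\tau')$, integrated against the covariance. This gives (i).

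The derivative in (ii) inserts the commutator of $\gamma^a_{xj}$ with the Hamiltonian. It consists of a bounded term from (\ref{eq:cell}) and at most $2dN$ link terms, each controlled by (i).

For (iii), the function $\tau\mapsto\langle A(\tau)A\rangle$ is convex on $[0,1]$ and equals $\langle A^2\rangle$ at both ends. Its slope at $0$ is $-\frac12\langle[A,[H,A]]\rangle$. The double commutator consists of $N|V|$ bounded terms and at most $CN^2|V|$ link terms, to which (i) applies. \QED

\subsection{The bilocal spin system}

Define
\[
\Phi_x^{aa'}(\tau,\tau'):=\sum_j\gamma^a_{xj}(\tau)\gamma^{a'}_{xj}(\tau').
\]
Under time ordering these objects commute with each other. They are antisymmetric under $(a,\tau)\leftrightarrow(a',\tau')$.

Let $\mathfrak h$ be the space of complex square-integrable kernels with this antisymmetry. Set $D^{aa'}=D$ if $a,a'$ both lie in $\{1,2\}$ or both in $\{3,4\}$, and $D^{aa'}=\rho D$ otherwise. We use the bilinear product and the two norms
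\[
u\cdot u':=\sum_{a,a'}\iint D^{aa'}u^{aa'}u'^{aa'},\qquad\|u\|^2:=\bar u\cdot u,\qquad\|\zeta\|_*^2:=\sum_{a,a'}\iint\frac{|\zeta^{aa'}|^2}{D^{aa'}},
\]
where $D$ is evaluated at $\tau-\tau'$. Both norms are equivalent to the Hilbert--Schmidt norm.

Let $\EE_+$ and $\EE_-$ be the time-ordered Gibbs expectations of an isolated even and odd cell, and let $\EE_0$ be their product over $\TT$. The antilinear automorphism that fixes all $\gamma$'s exchanges the two signs in (\ref{eq:cell}). Therefore
\begin{equation}\label{eq:conj}
\EE_-[\Phi\cdots\Phi]=\overline{\EE_+[\Phi\cdots\Phi]}.
\end{equation}
By (\ref{eq:K}), the Gaussian average over the phonons gives
\begin{equation}\label{eq:spin}
\cZ(\rho,h)=\EE_0\exp\Big(\kappa\sum_{\langle xy\rangle}\Phi_x\cdot\Phi_y\Big),\qquad\kappa:=\frac1{16dN}.
\end{equation}
Exponentials stand for their power series. These converge absolutely, since a product of $k$ factors $\Phi$ has expectation at most $N^k$ in modulus. Inserting further factors $\Phi$ in (\ref{eq:spin}) and dividing by $\cZ$ gives time-ordered Gibbs expectations. The same formula holds for the dimer, with $2d\kappa=1/8N$ in place of $\kappa$.

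Let $G_\eps:=(\partial_\tau+i\eps J_1+ihJ_2)^{-1}$, acting on antiperiodic functions. In an isolated even cell, $\langle\cT\gamma_j\gamma_j^{\sf T}\rangle=2G_{\eps_j}$. For $\zeta\in\mathfrak h$, viewed as an integral operator, Wick's theorem gives
\[
\Big(\EE_+\exp\Big(-\tfrac14\sum_{a,a'}\iint\zeta^{aa'}\Phi^{aa'}\Big)\Big)^2=\prod_j\det(1+G_{\eps_j}\zeta).
\]
The determinants exist because $G_\eps$ and $\zeta$ are both Hilbert--Schmidt. Hence
\begin{equation}\label{eq:U}
\Big|\EE_+\exp\Big(-\tfrac14\sum_{a,a'}\iint\zeta^{aa'}\Phi^{aa'}\Big)\Big|^2=e^{NU(\zeta)},\qquad U(\zeta):=\Av\ln|\det(1+G_\eps\zeta)| .
\end{equation}

\section{The free energy at large $N$}

The aim of this section is the following statement about the one-cell functional
\[
\cF_{\rho,h}(\zeta):=U(\zeta)-\tfrac12\|\zeta\|_*^2,\qquad\zeta\in\mathfrak h .
\]

\stmt{Proposition 1}{The functional $\cF_{\rho,h}$ attains its maximum, and
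\[
\tfrac12\max\cF_{\rho,h}\ \leq\ \frac{\ln\cZ(\rho,h)}{N|\TT|}\ \leq\ \tfrac12\max\cF_{\rho,h}+o(1)\qquad\text{as }N\to\infty,
\]
where the error term does not depend on $L$.}

\subsection{A quadratic majorant}

Let $\zeta_{nm}$ be the $4\times4$ blocks of $\zeta$ in the basis $e^{i\omega_n\tau}$, and let $|\zeta_{nm}|$ be their Frobenius norms. Take real $\ell^2$ sequences $\Sigma$ (odd, with $\Sigma_n\omega_n\geq0$) and $\phi$ (even). They need not solve (\ref{eq:E}). They define an element of $\mathfrak h$,
\begin{equation}\label{eq:z0}
\zeta^0_{nm}:=\delta_{nm}\,(i\Sigma_n+i\phi_nJ_2).
\end{equation}
The operator $A_\eps:=G_\eps^{-1}+\zeta^0$ is diagonal in $n$, with blocks $i\tom_n+i\eps J_1+i(\phi_n+h)J_2$. It satisfies $A_\eps^*A_\eps=E_\eps^2$, where $E_\eps$ is multiplication by
\[
E_{\eps,n}:=\big(\tom_n^2+\eps^2+(\phi_n+h)^2\big)^{1/2}.
\]
Put $\Gamma:=\Av A_\eps E_\eps^{-2}$. Since $\cE=-\cE$, its blocks are $(\Av E_{\eps,n}^{-2})\,(i\tom_n+i(\phi_n+h)J_2)$.

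\stmt{Lemma 2}{For all $\xi\in\mathfrak h$,
\begin{equation}\label{eq:tangent}
U(\zeta^0+\xi)\leq U(\zeta^0)+\re\tr(\Gamma^*\xi)+\tfrac12\sum_{n,m}\Av\frac{|\xi_{nm}|^2}{E_{\eps,n}E_{\eps,m}} .
\end{equation}
Equality holds only if $E_\eps^{-1/2}(A_\eps+\xi)E_\eps^{-1/2}$ is an isometry for every $\eps\in\cE$. Moreover, $e^{U(\zeta^0+\xi)}$ is continuous with respect to the norm $|\tr\Gamma^*\xi|+\big(\sum\Av|\xi_{nm}|^2/E_{\eps,n}E_{\eps,m}\big)^{1/2}$.}

\pf{Proof} We have $\det(1+G_\eps(\zeta^0+\xi))=\det(1+G_\eps\zeta^0)\det(1+A_\eps^{-1}\xi)$. Write $A_\eps=V_\eps E_\eps$ with $V_\eps$ unitary, and put $M_\eps:=V_\eps^*E_\eps^{-1/2}\xi E_\eps^{-1/2}$. Recall the regularized determinant $\det_2(1+M)=\det((1+M)e^{-M})$, which is cyclic and continuous in the Hilbert--Schmidt norm \cite{Simon}. Then
\[
U(\zeta^0+\xi)=U(\zeta^0)+\re\tr(\Gamma^*\xi)+\Av\ln|{\det}_2(1+M_\eps)| .
\]
This gives the continuity. With $Y:=(1+M)^*(1+M)-1\geq-1$ one has
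\[
|{\det}_2(1+M)|^2=e^{\tr M^*M}\,{\det}_2(1+Y).
\]
Since $(1+y)e^{-y}\leq1$, with equality only at $y=0$, the remaining claims follow. \QED

\subsection{Reduction to the dimer}

Let $\mathfrak F$ be the symmetric Fock space over $(\mathfrak h,\|\cdot\|)$, and let $\Exp u:=\bigoplus_ku^{\otimes k}/\sqrt{k!}$. The bilinear pairing of $\Exp u$ and $\Exp u'$ is $e^{u\cdot u'}$. Define the symmetric tensor
\[
\mathbf T:=\EE_+\big[(\Exp\sqrt\kappa\,\Phi)^{\otimes2d}\big]\in\mathfrak F^{\otimes2d}.
\]
By (\ref{eq:conj}) and (\ref{eq:spin}), $\cZ$ is obtained by placing $\mathbf T$ on the even cells and $\overline{\mathbf T}$ on the odd cells, and contracting along all bonds. Let $\cZ_2$ be the quantity $\cZ$ for the dimer. Then $\|\mathbf T\|^2=\cZ_2$.

\stmt{Lemma 3}{For every $\zeta\in\mathfrak h$, $\quad e^{N|\TT|\cF_{\rho,h}(\zeta)/2}\leq\cZ\leq\cZ_2^{|\TT|/2}$.}

\pf{Proof} Contract the tensors one after another. By the Schwarz inequality, the norm of a contraction of two tensors is at most the product of their norms. This gives the upper bound.

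For the lower bound, let $\psi\in\mathfrak F$ be a unit vector. Contract all bonds inside one layer perpendicular to the first axis. The result is a symmetric Hilbert--Schmidt matrix $\mathcal M$, and the next layer gives $\overline{\mathcal M}=\mathcal M^*$. Hence
\[
\cZ=\tr(\mathcal M\mathcal M^*)^{L/2}\geq\|\mathcal M\|^L .
\]
Now pair both sides of $\mathcal M$ with the unit vector that has a factor $\psi$ at each even cell of the layer and a factor $\bar\psi$ at each odd cell. This bounds $\|\mathcal M\|$ below by a contraction of the same type in dimension $d-1$, built from $\mathbf T(\psi,\psi,\cdot)$. Induction on $d$ gives $\cZ\geq|\mathbf T(\psi,...,\psi)|^{|\TT|}$.

Take $\psi=e^{-\|u\|^2/2}\Exp u$ with $2d\sqrt\kappa\,D^{aa'}u^{aa'}=-\frac14\zeta^{aa'}$. Then $d\|u\|^2=\frac N4\|\zeta\|_*^2$, and (\ref{eq:U}) gives $|\mathbf T(\psi,...,\psi)|=e^{N\cF_{\rho,h}(\zeta)/2}$. \QED

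\subsection{The dimer}

\stmt{Lemma 4}{For large $N$ there is a subspace $\mathfrak h_N\subset\mathfrak h$, of dimension at most $CN^4$, such that $\cZ_2\leq2\,\EE\,e^{NU(\zeta)}$. Here $\zeta\in\mathfrak h_N$ is Gaussian, with density proportional to $e^{-N\|\zeta\|_*^2/2}$.}

\pf{Proof} We have $\cZ_2=\|\mathbf t\|^2$ with $\mathbf t:=\EE_+\Exp(\Phi/\sqrt{8N})\in\mathfrak F$.

Partition $[0,1]^2$ into squares of side $N^{-2}$, and cut the diagonal squares along the diagonal. Let $\Pi$ be the orthogonal projection in $(\mathfrak h,\|\cdot\|)$ onto kernels that are constant on each piece. It averages over each piece with weight $D$. Let $\mathbf t_\Pi$ be the projection of $\mathbf t$ onto the Fock space over $\Pi\mathfrak h$. Let $\mathcal N$ be the number operator of the modes orthogonal to $\Pi\mathfrak h$. Then
\[
\|\mathbf t\|^2-\|\mathbf t_\Pi\|^2\leq\langle\mathbf t,\mathcal N\mathbf t\rangle=\frac{\cZ_2}{8N}\big\langle\cT\,\Phi\cdot(1-\Pi)\Phi'\big\rangle_{\rm dimer},
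\]
where $\Phi$ and $\Phi'$ belong to the two cells.

Consider $\langle\cT\Phi(\tau_1,\tau_2)\Phi'(\tau_3,\tau_4)\rangle$ as a function of $(\tau_3,\tau_4)$. Majorana operators of different cells anticommute, so it has no jumps except at $\tau_3=\tau_4$. By Lemma 1(ii), it is Lipschitz on each piece with constant $CN^2$. Its oscillation on each piece is therefore at most $C$. The right side above is at most $C\cZ_2/N$, so $\cZ_2\leq2\|\mathbf t_\Pi\|^2$ for large $N$.

Let $u_1,...,u_r$ be a real orthonormal basis of $\Pi\mathfrak h$. In the Bargmann representation,
\[
\|\mathbf t_\Pi\|^2=\int_{\mathbb C^r}\Big|\EE_+\exp\Big(\sum_iz_i\,u_i\cdot\Phi/\sqrt{8N}\Big)\Big|^2e^{-|z|^2}\,\frac{dz}{\pi^r}.
\]
Substitute $-\frac14\zeta^{aa'}=D^{aa'}\sum_iz_iu_i^{aa'}/\sqrt{8N}$. Then $|z|^2=\frac N2\|\zeta\|_*^2$, and (\ref{eq:U}) finishes the proof. \QED

The dimension of $\mathfrak h_N$ is much larger than $N$, so Laplace's method needs some care.

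\medskip\pf{Proof of Proposition 1} \emph{Step 1: a compact majorant.} Apply Lemma 2 with $\phi=0$ and with $\Sigma$ chosen so that $|\tom_n|=\max(a,|\omega_n|)$, where $a$ is a large constant. Set
\[
|\zeta|_R^2:=4\sum_{n,m}\frac{|\zeta_{nm}|^2}{|\tom_n\tom_m|}+\eta\,|\tr\Gamma^*\zeta|^2 .
\]
For $a$ large and then $\eta>0$ small, this is the quadratic form of an injective operator $0\leq R\leq1$ on $(\mathfrak h,\|\cdot\|_*)$. Since $\sum|\tom_n\tom_m|^{-p}<\infty$ for $p>1$, the operator $R$ lies in every Schatten class with $p>1$. By Lemma 2, $U$ is upper semicontinuous in the norm $|\cdot|_R$, and
\begin{equation}\label{eq:growth}
U(\zeta)\leq C+\tfrac14|\zeta|_R^2 .
\end{equation}

\emph{Step 2: approximating the maximum.} For integers $l\geq4$ let
\[
R_l:=(1-\tfrac1l)\min(lR,1),\qquad m_l:=\sup_\zeta\big(U(\zeta)-\tfrac12|\zeta|_{R_l}^2\big).
\]
Then $\frac34R\leq R_l\leq1$, so $\sup\cF_{\rho,h}\leq m_l\leq C$. Choose $\zeta_l$ attaining $m_l$ within $1/l$. By (\ref{eq:growth}) and $U(0)=0$, the numbers $|\zeta_l|_{R_l}$ are bounded.

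Along a subsequence, the coordinates of $\zeta_l$ in an eigenbasis of $R$ converge. By Fatou's lemma the limit $\zeta$ satisfies $\|\zeta\|_*^2\leq\liminf|\zeta_l|_{R_l}^2$. On the spectral subspace $\{R\leq\delta\}$ we have $R\leq\frac43\max(\delta,1/l)R_l$, and its complement is finite dimensional. Hence $|\zeta_l-\zeta|_R\to0$.

Upper semicontinuity now gives $\lim m_l\leq\cF_{\rho,h}(\zeta)$. So $\zeta$ is a maximizer, and the decreasing sequence $m_l$ converges to $\max\cF_{\rho,h}$.

\emph{Step 3: the Gaussian integral.} Let $R_{l,N}$ be the compression of $R_l$ to $\mathfrak h_N$. Since $R_l\leq1-1/l$ and $R_l\leq lR$,
\[
\EE\,e^{NU(\zeta)}\leq e^{Nm_l}\det(1-R_{l,N})^{-1}\leq\exp\big(Nm_l+l\tr R_{l,N}\big),
\]
\[
\tr R_{l,N}\leq l\,\|R\|_{8/7}\,(\dim\mathfrak h_N)^{1/8}\leq Cl\sqrt N .
\]
Let $N\to\infty$ and then $l\to\infty$. With Lemma 4 this gives $\ln\cZ_2\leq N\max\cF_{\rho,h}+o(N)$. Lemma 3 completes the proof. \QED

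\section{The maximizers}

The functional $\cF:=\cF_{1,0}$ is defined on all kernels, including those that break time-translation invariance. We now show that the Eliashberg solutions maximize it.

\stmt{Proposition 2}{(a) If $(\Sigma,\phi)$ is a superconducting solution, then (\ref{eq:z0}) maximizes $\cF$, and $\max\cF_{\rho,0}<\max\cF$ for every $\rho<1$.

(b) If $(\Sigma,0)$ is a normal solution with $\|\mathsf S\|<1$, then (\ref{eq:z0}) maximizes $\cF$, and $\max\cF_{1,h}\leq\max\cF+Ch^2$.}

\pf{Proof} Take $\rho=1$ and $h=0$. Let $\mathsf v$ be convolution with $v$ on $\ell^2(\ZZ)$. It is positive and invertible, by (\ref{eq:D}). Multiplication of a kernel by $D(\tau-\tau')$ acts as $\mathsf v$ on each diagonal $\xi^{(p)}:=(\xi_{n,n-p})_{n\in\ZZ}$. Thus
\[
\|\xi\|_*^2=\sum_p\langle\xi^{(p)},\mathsf v^{-1}\xi^{(p)}\rangle .
\]
Equations (\ref{eq:E}) say that $\zeta^0=D\,\Gamma$ as kernels. So the terms linear in $\xi$ cancel between (\ref{eq:tangent}) and $\frac12\|\zeta^0+\xi\|_*^2$. Also $\Av(E_{\eps,n}E_{\eps,m})^{-1}\leq\sqrt{\chi_n\chi_m}$. Therefore
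\begin{equation}\label{eq:second}
\cF(\zeta^0+\xi)\leq\cF(\zeta^0)-\tfrac12\sum_p\Big[\langle\xi^{(p)},\mathsf v^{-1}\xi^{(p)}\rangle-\sum_n\sqrt{\chi_n\chi_{n-p}}\;|\xi_n^{(p)}|^2\Big].
\end{equation}

Let $\mathsf S_p$ be the operator $\mathsf S$ with $\sqrt{\chi_n\chi_{n-p}}$ in place of $\chi_n$. The $p$-th bracket is at least $(1-\|\mathsf S_p\|)\langle\xi^{(p)},\mathsf v^{-1}\xi^{(p)}\rangle$.

By the Perron--Frobenius theorem, $\|\mathsf S\|$ and $\|\mathsf S_p\|$ are simple eigenvalues with positive eigenvectors. Let $u$ be the normalized one for $\mathsf S_p$, and let $u'_n:=u_{n+p}$. The Schwarz inequality gives
\[
\|\mathsf S_p\|=\langle u,\mathsf S_pu\rangle\leq\langle u,\mathsf Su\rangle^{1/2}\langle u',\mathsf Su'\rangle^{1/2}\leq\|\mathsf S\| .
\]
Equality throughout forces $u=u'$, which is impossible in $\ell^2$ unless $p=0$.

(a) The vector $\sqrt\chi\,\phi$ is a positive eigenvector of $\mathsf S$ with eigenvalue $1$. Hence $\|\mathsf S\|=1$, and $\|\mathsf S_p\|<1$ for $p\neq0$. By (\ref{eq:second}), $\zeta^0$ is a maximizer.

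For any other maximizer $\zeta=\zeta^0+\xi$, all brackets vanish. So $\xi^{(p)}=0$ for $p\neq0$, and each matrix entry of $\xi^{(0)}$ is a multiple of $\phi$. Thus
\[
\zeta_{nm}=\delta_{nm}(i\Sigma_n+\phi_nM)
\]
with a constant matrix $M$, which is antisymmetric because $\zeta\in\mathfrak h$. Equality also holds in (\ref{eq:tangent}). By Lemma 2, the matrix $i\tom_n+i\eps J_1+\phi_nM$ is $E_{\eps,n}$ times a unitary, for all $n$ and $\eps$.

Suppose that $M$ has no entries connecting $\{1,2\}$ with $\{3,4\}$. Its upper $2\times2$ block is then $z$ times that of $iJ_1$, for some $z\in\mathbb C$. That block of $iJ_1$ has eigenvalues $\pm1$, so
\[
|i\tom_n\pm(\eps+\phi_nz)|^2=\tom_n^2+\eps^2+\phi_n^2\qquad\text{for both signs and all }\eps\in\cE .
\]
Comparing the two signs shows that $z$ is real. Comparing $\eps$ with $-\eps$ shows that $z=0$. Then $\phi_n=0$, a contradiction.

So every maximizer of $\cF$ has a nonzero part $\zeta_{\uparrow\downarrow}$ connecting $\{1,2\}$ with $\{3,4\}$. In terms of the norm at $\rho=1$,
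\[
\cF_{\rho,0}(\zeta)=\cF(\zeta)-\tfrac12(\rho^{-1}-1)\|\zeta_{\uparrow\downarrow}\|_*^2 .
\]
The maximum of $\cF_{\rho,0}$ is attained, by Proposition 1. It is therefore strictly smaller than $\max\cF$.

(b) The first claim follows from (\ref{eq:second}). For the second, use Lemma 2 with the same $\zeta^0$ and with $h\neq0$. The numbers $E_{\eps,n}$ increase, and $\Gamma$ changes by at most $C|h|$ in Hilbert--Schmidt norm. Hence
\[
\cF_{1,h}(\zeta^0+\xi)\leq\cF_{1,h}(\zeta^0)+C|h|\,\|\xi\|_*-\tfrac12(1-\|\mathsf S\|)\|\xi\|_*^2\leq\cF_{1,h}(\zeta^0)+Ch^2 .
\]
Finally,
\[
U(\zeta^0)=2\sum_n\Av\ln\frac{\tom_n^2+\eps^2+h^2}{\omega_n^2+\eps^2+h^2}
\]
is non-increasing in $h^2$, because $|\tom_n|\geq|\omega_n|$. So $\cF_{1,h}(\zeta^0)\leq\cF(\zeta^0)$. \QED

\pf{Proof of Theorem 2(c)} By Propositions 1 and 2, the limit is $\frac12\cF(\zeta^0)$. We have $|\det A_{\eps,n}|=E_{\eps,n}^4$ for each block, and
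\[
\|\zeta^0\|_*^2=\tr\Gamma^*\zeta^0=4\sum_n\chi_n(\tom_n\Sigma_n+\phi_n^2).
\]
This gives the stated formula. \QED

\section{From the free energy to long-range order}

In this section $\langle\cdot\rangle$ refers to the original model.

\subsection{Local pair correlations}

\stmt{Proposition 3}{If (\ref{eq:E}) has a superconducting solution, there is $c_0>0$ such that $\langle O_x^\dagger O_x\rangle\geq c_0N^2$ for all large $N$ and all $L$.}

\pf{Proof} Take $h=0$. Let $\mathcal D(X)$ be the trace of the time-ordered evolution of \emph{one} spin species in the Gaussian field $X=(X_b(\tau))$. It is real, since the evolution has real matrix elements in the occupation number basis.

Up to a constant factor, $\cZ(\rho,0)=\EE[\mathcal D(X_\uparrow)\mathcal D(X_\downarrow)]$, where $X_\uparrow$ and $X_\downarrow$ are copies of $X$ with correlation $\rho$. By Mehler's formula this equals $\sum_k\rho^k\|\mathcal D_k\|^2$, where $\mathcal D_k$ is the component of $\mathcal D$ in the $k$-th Wiener chaos. The coefficients are nonnegative, so $\ln\cZ(\rho,0)$ is a convex function of $\ln\rho$. By Propositions 1 and 2(a), there is $c_1>0$ such that for large $N$
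\begin{equation}\label{eq:slope}
\partial_\rho\ln\cZ(\rho,0)\big|_{\rho=1}\geq\frac1{\ln2}\ln\frac{\cZ(1,0)}{\cZ(\frac12,0)}\geq c_1N|\TT| .
\end{equation}
The left side equals
\[
\sum_b\iint\frac{D(\tau-\tau')}{2dN}\,\langle\cT K_{b\uparrow}(\tau)K_{b\downarrow}(\tau')\rangle\,d\tau d\tau' .
\]

Let $A,A'$ be real bilinear operators of one spin species. Then $\langle\cT A_\uparrow(\tau)A'_\downarrow(\tau')\rangle$ is the $L^2$ inner product, with respect to a fixed multiple of the law of $X$, of two real functions. They are the one-species traces with $A(\tau)$ and with $A'(\tau')$ inserted. So the Schwarz inequality applies; this is spin reflection positivity \cite{Lieb,FL}.

For $b=\{xi,yj\}$ write $K_b=A+A^\dagger$ with $A=c^\dagger_{xi}c_{yj}$. Using also invariance under time translations, we get
\[
\langle\cT K_{b\uparrow}(\tau)K_{b\downarrow}(\tau')\rangle\leq\langle K_{b\uparrow}K_{b\downarrow}\rangle\leq2\langle A_\uparrow A_\downarrow\rangle+2\langle A_\uparrow^\dagger A_\downarrow^\dagger\rangle .
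\]
Now $A_\uparrow A_\downarrow=(c_{xi\uparrow}c_{xi\downarrow})^\dagger c_{yj\uparrow}c_{yj\downarrow}$. Summing over $i$ and $j$ gives $4\re\langle O_x^\dagger O_y\rangle$, which is at most $4\langle O_x^\dagger O_x\rangle$ by translation invariance.

There are $d|\TT|$ bonds, and $\iint D=v(0)$. So the left side of (\ref{eq:slope}) is at most $2v(0)|\TT|\langle O_x^\dagger O_x\rangle/N$. \QED

\subsection{The infrared bound}

Let $1/\delta$ be an integer. Let $\pi_\delta$ be the uniform probability density on the $1/\delta$ diagonal squares of side $\delta$ in $[0,1]^2$. Define
\[
s_x:=(-1)^x\,i\,\Phi_x,\qquad e:=\frac{\pi_\delta J_2}{4D},\qquad Y_x:=e\cdot s_x,\qquad g(x,y):=\re\langle\cT Y_xY_y\rangle .
\]
The kernel $e\in\mathfrak h$ is real, and $\|e\|^2\leq C/\delta$. By (\ref{eq:cell}), $Y_x$ is a time average of $B_x$ in which the two fermion operators are slightly separated in time.

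For neighbors, $s_x\cdot s_y=\Phi_x\cdot\Phi_y$. The relation (\ref{eq:conj}) also holds for $s$. So translation by one step conjugates all expectations of products of the $s_x$, and $g$ is translation invariant. Let $\hat g$ be its Fourier transform.

\stmt{Lemma 5}{For $k\neq0$, $\quad\hat g(k)\leq CN\Big/\Big(\delta\sum_{i=1}^d(1-\cos k_i)\Big)$.}

\pf{Proof} For $f:\TT\to\RR$ put
\[
\cZ[f]:=\EE_0\exp\Big(\kappa\sum_{\langle xy\rangle}\Big[s_x\cdot s_y-(f_x-f_y)(Y_x-Y_y)-\tfrac12\|e\|^2(f_x-f_y)^2\Big]\Big).
\]
The bracket equals
\[
(s_x+f_xe)\cdot(s_y+f_ye)-\big(f_xY_x+\tfrac12\|e\|^2f_x^2\big)-\big(f_yY_y+\tfrac12\|e\|^2f_y^2\big).
\]
Cut the torus into two halves by a pair of planes bisecting bonds. Use this form on the bonds that are cut, and write the exponential of its first term as a pairing of two vectors $\Exp(\cdot)$.

The reflection exchanges even and odd cells. So by (\ref{eq:conj}), $\cZ[f]$ is the Hermitian inner product of two vectors, each depending in the same way on the values of $f$ in one half. Hence
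\[
|\cZ[f]|^2\leq\cZ[f^+]\,\cZ[f^-],
\]
where $f^\pm$ are the two reflection-symmetric extensions of the halves of $f$.

We conclude as in \cite{DLS}. Among the functions with values in the range of $f$, choose a maximizer of $|\cZ[\cdot]|$ with the fewest bonds across which it changes. If there were such a bond, we could cut through it. Both symmetric extensions would be maximizers, and one would have fewer such bonds. So the maximizer is constant, and $|\cZ[f]|\leq\cZ[0]$.

Expanding $\re\cZ[tf]\leq\cZ[0]$ to second order in $t$ gives
\[
\re\Big\langle\cT\Big(\sum_{\langle xy\rangle}(f_x-f_y)(Y_x-Y_y)\Big)^2\Big\rangle\leq\frac{\|e\|^2}\kappa\sum_{\langle xy\rangle}(f_x-f_y)^2 .
\]
Take for $f$ the real and imaginary parts of a plane wave. \QED

\pf{Proof of Theorem 2(a)} We first show that for all $x,y$
\begin{equation}\label{eq:split}
|g(x,y)-(B_x,B_y)|\leq CN^2\delta .
\end{equation}
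Indeed, $g(x,y)$ is a sum of $CN^2$ four-point functions
\[
\langle\cT\gamma^{a_1}(\tau_1)\gamma^{a_2}(\tau_2)\gamma^{a_3}(\tau_3)\gamma^{a_4}(\tau_4)\rangle,\qquad a_1\neq a_2,\quad a_3\neq a_4,
\]
averaged with the density $\pi_\delta(\tau_1,\tau_2)\pi_\delta(\tau_3,\tau_4)$. Setting $\tau_2=\tau_1$ and $\tau_4=\tau_3$ in them produces $(B_x,B_y)$. With probability $1-\delta$ the two pairs of times lie in different squares. No jump is then crossed, and by Lemma 1(ii) each four-point function changes by at most $C\delta$. On the remaining event we use the bound $1$. This proves (\ref{eq:split}).

Since $d\geq3$, summing Lemma 5 over $k\neq0$ gives, uniformly in $L$,
\[
g(0,0)-\frac1{|\TT|}\sum_yg(0,y)\leq\frac{CN}\delta .
\]
Charge conservation gives $\langle B_0^2\rangle=\langle O_0^\dagger O_0\rangle+\langle O_0O_0^\dagger\rangle$, and this is at least $c_0N^2$ by Proposition 3. With (\ref{eq:split}) and Lemma 1(iii) we obtain
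\[
\frac{\langle B^2\rangle}{|\TT|^2}\geq\frac{(B,B)}{|\TT|^2}\geq c_0N^2-CN-CN^2\delta-\frac{CN}\delta .
\]
Choose $1/\delta=\lceil\sqrt N\,\rceil$. Since $\|[O,O^\dagger]\|\leq N|\TT|$, we have $\langle B^2\rangle\leq2\langle O^\dagger O\rangle+N|\TT|$. Therefore
\[
\mu_{N,L}\geq\tfrac12c_0-CN^{-1/2}
\]
for all large $N$ and all $L$. \QED

\subsection{The normal side}

\pf{Proof of Theorem 2(b)} Let $Z(h):=\Tr e^{-H-hB}$. For isolated cells, the pairing field changes the logarithm of the partition function by at most $Ch^2N|\TT|$. So by Propositions 1 and 2(b), for each fixed $h\in(0,1]$,
\[
\ln\frac{Z(h)}{Z(0)}\leq N|\TT|\big(Ch^2+o(1)\big).
\]
Here $C$ is independent of $h$, and $o(1)$ is independent of $L$.

We use Stahl's theorem \cite{Stahl}: for Hermitian matrices $H$ and $B$, the function $h\mapsto\Tr e^{-H-hB}$ is the two-sided Laplace transform of a positive measure. Apply it after truncating each oscillator to finitely many levels. The gauge transformation $c\mapsto ic$ reverses $B$, so the measure is even. Since $t\mapsto\cosh(h\sqrt t)$ is convex, Jensen's inequality gives
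\[
\frac{Z(h)}{Z(0)}\geq\cosh\Big(h\sqrt{Z''(0)/Z(0)}\Big)=\cosh\Big(h\sqrt{(B,B)}\Big).
\]
The truncated functions are entire and locally uniformly bounded, and they converge to $Z(h)$. So the inequality survives removal of the truncation. It follows that
\[
\limsup_{N\to\infty}\ \sup_L\frac{\sqrt{(B,B)}}{N|\TT|}\leq Ch,
\]
and $h$ is arbitrary. Finally, $\langle O^\dagger O\rangle\leq\langle B^2\rangle\leq(B,B)+CN|\TT|$ by Lemma 1(iii). \QED

\section{From the finite band to $\Lambda(P,T)$}

It remains to derive Theorem 1 from Theorem 2.

\stmt{Lemma 6}{Equations (\ref{eq:E}) have a normal solution. They also have a solution, normal or superconducting, with $\|\mathsf S\|\leq1$.}

\pf{Proof} Add a constant $t\geq0$ to the right side of the equation for $\phi$, and put $C_v:=\sum_kv(k)/\pi$. Consider odd $\Sigma$ and even $\phi$ with $0\leq\Sigma_n\leq C_v$ and $t\leq\phi_n\leq t+C_v$ for $n\geq0$. This set is convex, and compact in the product topology.

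The right sides of the equations map it continuously into itself. For the sign of $\Sigma$ one uses $v(n-m)\geq v(n+m+1)$ for $n,m\geq0$. The Schauder--Tychonoff theorem gives a fixed point. Taking $t=0$ and restricting to $\phi=0$ gives a normal solution.

For $t>0$ the positive vector $\sqrt\chi\,\phi$ satisfies $\mathsf S\sqrt\chi\,\phi\leq\sqrt\chi\,\phi$ componentwise. So $\|\mathsf S\|\leq1$ by the Schur test. A pointwise limit along a sequence $t\downarrow0$ solves (\ref{eq:E}) and inherits this bound. \QED

\pf{Proof of Theorem 1} Use the parameters (\ref{eq:band}), and let $\lambda_w(k)$ be (\ref{eq:lam}) with $P_w$ in place of $P$. Then $v=\lambda_w/\nu$. Since $\lambda_w(k)\leq C/(1+k^2)$, we have $\lambda_w\to\lambda(\cdot)$ in $\ell^1$ as $w\to\infty$. Put
\[
\eta_w(r):=\frac r{\pi\nu}\Av\frac1{r^2+\eps^2}=\frac{\overline\Omega}{\pi w}\sum_{\eps\in\cE}\frac r{r^2+\eps^2}\leq\tanh\frac{\pi wr}{\overline\Omega}\leq1 .
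\]
These Riemann sums converge to $1$, locally uniformly in $r>0$.

Every normal solution satisfies
\[
\Sigma_n=\pi\sum_m\lambda_w(n-m)\,\eta_w(|\tom_m|)\operatorname{sgn}\omega_m .
\]
So $\Sigma$ is bounded uniformly in $w$. For each $n\geq0$, and uniformly over all normal solutions,
\[
\tom_n\to\tom_n^\infty:=\pi\Big(2n+1+\sum_{|k|\leq n}\lambda(k)\Big).
\]
Moreover, $\chi_n/\nu=\pi\eta_w(|\tom_n|)/|\tom_n|\leq\pi/|\omega_n|$. Hence $\mathsf S$ converges in norm, uniformly over normal solutions, to the compact operator
\[
\mathsf S^\infty_{nm}:=\pi\,|\tom_n^\infty|^{-1/2}\lambda(n-m)\,|\tom_m^\infty|^{-1/2},
\]
where $\tom^\infty$ is extended as an odd sequence.

The top eigenvector of $\mathsf S^\infty$ is even, by the Perron--Frobenius theorem. For even $\theta$ and $u_n=|\tom_n^\infty|^{1/2}\theta_n$, comparison with (\ref{eq:Q}) gives
\[
\langle u,(1-\mathsf S^\infty)u\rangle=2\pi\mathcal Q(\theta).
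\]
Thus $\|\mathsf S^\infty\|>1$ if $\lambda>\Lambda(P,T)$, and $\|\mathsf S^\infty\|<1$ if $\lambda<\Lambda(P,T)$.

In the first case, for large $w$ every normal solution has $\|\mathsf S\|>1$. By Lemma 6 there is then a superconducting solution, and Theorem 2(a) applies. In the second case, for large $w$ the normal solution of Lemma 6 has $\|\mathsf S\|<1$, and Theorem 2(b) applies. \QED

\section{Summary and Outlook}

\subsection{Summary}

Every point of the superconducting region of Eliashberg theory is realized by short-range electron-phonon Hamiltonians that have ODLRO in three dimensions. On the normal side of the critical surface, the condensate density of the same Hamiltonians vanishes as the number of orbitals grows.

The lower bounds on $T_c$ in \cite{KAY2,KAY3} thereby become statements about quantum Gibbs states. This includes the regime $T_c\approx0.1827\sqrt{\lambda\langle\omega^2\rangle}$ at large $\lambda$.

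It also follows that a limit $T_c\leq A\,\Omega_{\max}$ cannot be derived from locality, thermal equilibrium and retardation alone. Any valid limit of this form must use more, for instance the number of phonon modes per electron orbital. Our results do not contradict the proposal of \cite{EKS} for the Holstein model, which has one mode per orbital. Nor do they address the kinetic instability considered in \cite{SAY}.

\subsection{Outlook}

The models have limitations. The threshold $N_0$ is not explicit. Electrons pass between cells only with the help of phonons, and there is no Coulomb repulsion. The proof uses the symmetry $\cE=-\cE$ through reflection positivity.

Above the Eliashberg $T_c$ we expect exponential decay of pair correlations at large finite $N$, but we have not proved it. The main open problem is to prove ODLRO with a single orbital per cell.

\end{document}
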